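\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[title]{appendix}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Gap}{\mathrm{Gap}}
\newcommand{\e}{\mathrm{e}}

\title{Balanced allocations driven by random walks\\ on sparse expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n$ bins be the vertices of a regular expander of fixed degree, and let $d\ge2$ independent non-backtracking random walks move on this graph. At each step a ball is placed in the least loaded of the bins that the walks occupy. Alon, Benjamini, Lubetzky and Sodin asked whether, on expanders of high girth, the maximum load after $n$ steps is of order $\log\log n$, as it is for independent samples. We answer this question for every expander and every number $m\ge n$ of balls. With high probability, the gap between the maximum and the average load is of order $\log\log n+\Lambda$, where $\Lambda$ is an explicit function of the numbers of vertices that lie on short cycles. If $\Lambda$ is bounded, as for graphs of logarithmic girth and random regular graphs, then the gap is $\log\log n/\log d+O(1)$ however large $m$ is. In terms of the girth alone, the answer is affirmative when the girth is at least of order $\log n/\log\log n$, and it can be negative for any girth of smaller order. The proof adapts a freezing and martingale argument developed for queues on resampled graphs, with the mixing time of the walks in the role of the resampling period.
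\end{abstract}

\section{Introduction}
\label{sec:intro}

We study $n$ bins placed at the vertices of a $k$-regular expander. The graph carries $d\ge2$ independent non-backtracking random walks, and after every step one ball is added to the least loaded of the bins that they occupy. The quantity of interest is the \emph{gap}, i.e., the amount by which the maximum load exceeds the average load after $m$ balls.

If the $d$ bins are instead drawn independently and uniformly for each ball, then the gap is $\log_d\log n+O(1)$ with high probability. This was proved in \cite{ABKU} for $m=n$ and in \cite{BCSV} for arbitrarily large $m$. Sampling through walks is attractive because a walk only moves to a neighbor, and consumes $\log_2(k-1)$ random bits per ball rather than $\log_2n$. However, consecutive samples are then strongly dependent, and the walks are always close to bins that have just received a ball.

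Alon, Benjamini, Lubetzky and Sodin \cite{ABLS} proved that a single walk of length $n$ produces a maximum load of $(1+o(1))\log n/\log\log n$, as independent samples do, if the girth is at least $10\log_{k-1}\log n$. Among their open problems, they asked whether two walks on an expander of high girth reduce the maximum load to $\Theta(\log\log n)$.

We settle this question by determining the order of the gap on every expander of fixed degree, for all $m\ge n$. The answer is governed by the number of vertices on short cycles, and the critical number is about $n^{1-1/d}$. When short cycles are scarce, the bound of \cite{BCSV} holds with the same leading constant. When they are abundant, the benefit of several choices can be lost, even at the girth required in \cite{ABLS}.

\subsection{Overview of the main result}
\label{sub:overview}

Let $\sigma(\ell)$ be the number of vertices that lie on a cycle of length at most $\ell$, and define
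\begin{equation}
\label{eq:Lambda}
\Lambda:=\max_{\ell\ge3}\ \frac1\ell\,\log^+\left(\frac{\sigma(\ell)\log n}{n^{1-1/d}}\right).
\end{equation}
We show that the gap is at most $\log_d\log n+O(1+\Lambda)$, at least $\log_d\log n-O(1)$, and at least a constant times $\Lambda$. Informally, $\Lambda$ appears for the following reason. In about $n(\sigma(\ell)/n)^d$ out of $n$ steps, all the walks are on cycles of length at most $\ell$. They then go around these cycles $j$ times with probability $\e^{-O(j\ell)}$, and in doing so they force about $j$ balls into some bin.

Our approach comes from the work of Goldsztajn, Borst and van Leeuwaarden \cite{GBL} on queues that interact over a graph which is resampled from time to time. They evaluate each dispatching decision at the state of the last resampling time, and they bound the number of decisions that this alters by counting the servers that have changed since then. Because the new graph is independent of the frozen state, the frozen decisions have the same conditional mean as in the classical model, and their fluctuations form a martingale along the resampling times.

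Nothing is resampled in our model, but the walks forget their positions in $w=O(\log n)$ steps. We therefore evaluate the decision for ball $t$ at the loads of time $t-w$. Given these loads, the $d$ candidate bins are independent and almost uniform, and the decision can be altered only if a candidate was visited during the last $w$ steps.

For a fluid limit it suffices that a vanishing fraction of the decisions is altered. This is not enough here, since the horizon is unbounded, the maximum load is created by rare events, and the fraction need not even vanish. We add two ingredients. First, the increment of an exponential potential depends on the smallest candidate load, but not on which bin attains it. Freezing thus causes an error of second order in the parameter of the potential, on any expander. Second, the visits to a bin come in bursts whose exponential moments are governed by the shortest closed walk from that bin. This lets us follow single bins and prove that short cycles matter only when all the walks circle at the same time.

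\subsection{Related work}
\label{sub:related}

The closest earlier work is by Tang and Subramanian \cite{TS1}. For $m=n$ they obtained the bound $\log_d\log n+O(1)$ for several schemes based on $d$ non-backtracking walks on graphs of large girth, including schemes that restart the walks. They treated the corresponding queueing model in \cite{TS2}. We claim no novelty for the upper bound when $m=n$ and the girth is logarithmic. For walks that are never restarted, we know of no earlier bound for $m\gg n$ or for graphs of small girth, and of no negative answer to the question of \cite{ABLS}.

In graphical allocation, each ball chooses between the endpoints of a random edge; see \cite{KP,PTW,BF} and the recent papers \cite{O1,O2}. The candidates have also been drawn from a sequence of hypergraphs \cite{GMP} and from a short walk started afresh for each ball \cite{Pourmiri}. In those models the candidates of one ball are dependent, while different balls are sampled independently. Here the dependence is across balls. Outdated load information, again with independent samples, is analyzed in \cite{LS2}.

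Several of our tools are known for independent samples. Layered induction is due to \cite{ABKU} and was carried over to large $m$ in \cite{BCSV}. The hyperbolic cosine potential is from \cite{PTW}, and it supplies the base of a layered induction in \cite{TW}. Exponential moments with a large parameter are used for the top layers in \cite{LS1}. Separating quick returns of a walk from well-spaced visits goes back to \cite{ABLS}.

\subsection{Some basic notation}

Logarithms without a subscript are natural, $\log^+x:=\log\max\{x,1\}$ and $x^\pm:=\max\{\pm x,0\}$. Time is discrete, so intervals of time are sets of integers. The letters $c$ and $C$ stand for positive constants that may change between occurrences. These, and all other constants, depend only on the parameters $k$, $\lambda$ and $d$ of Section \ref{sec:model}. An event holds with high probability if its probability tends to one as $n\to\infty$.

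\subsection{Organization of the paper}

Section \ref{sec:model} defines the allocation process and Section \ref{sec:gap} states the main theorem. Section \ref{sec:cycles} applies it to specific families of graphs and answers the question of \cite{ABLS}. The theorem is proved in Section \ref{sec:proof}, with some auxiliary lemmas left to Appendix \ref{app:proofs}.

\section{Model description}
\label{sec:model}

Fix integers $k\ge3$ and $d\ge2$ and a number $\lambda<k$. The bins are the vertices of a simple $k$-regular graph $G$ with $n$ vertices.

\begin{assumption}
\label{ass:expander}
The adjacency matrix of $G$ has norm at most $\lambda$ on the orthogonal complement of the constant vectors.
\end{assumption}

A non-backtracking random walk moves at each step to a uniformly random neighbor other than the one it has just left. It is a Markov chain on the directed edges, and the uniform distribution is stationary. Let $W_1,\dots,W_d$ be independent stationary walks indexed by the integers, where $W_a(t)$ is the vertex occupied by walk $a$ at time $t$.

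The load of bin $v$ at time $t$ is $X_t(v)$, with $X_t(v)=0$ for $t\le0$. For $t\ge1$, ball $t$ is placed in a bin that minimizes $X_{t-1}$ among $W_1(t),\dots,W_d(t)$. Let $\F_t$ be the $\sigma$-algebra generated by the walks and the loads up to time $t$. Ties may be broken by any rule that does not look ahead, i.e., given $\F_t$, the walks continue as independent non-backtracking random walks. We write
\[
Y_t(v):=X_t(v)-\frac{t^+}{n},\qquad \Gap(t):=\max_vY_t(v),\qquad S_h(t):=\{v:X_t(v)\ge h\}.
\]

\section{Order of the gap}
\label{sec:gap}

The following theorem is proved in Section \ref{sec:proof}.

\begin{theorem}
\label{thm:main}
Suppose that Assumption \ref{ass:expander} holds and define $\Lambda$ by \eqref{eq:Lambda}. There exist constants $c,C>0$, depending only on $k$, $\lambda$ and $d$, such that for each $m\ge n$ we have
\[
\max\left\{\log_d\log n-C,\ c\Lambda\right\}\le\Gap(m)\le\log_d\log n+C(1+\Lambda)
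\]
with probability at least $1-C/\log n$.
\end{theorem}

Hence, for any sequence of graphs that satisfies Assumption \ref{ass:expander} and any $m=m(n)\ge n$, the gap is $\Theta(\log\log n+\Lambda)$ with high probability. In particular, it is $\Theta(\log\log n)$ if and only if $\Lambda=O(\log\log n)$.

\begin{remark}
Removing the factor $\log n$ from \eqref{eq:Lambda} changes $\Lambda$ by at most $\log\log n$, and so does not affect the order of the gap. The theorem identifies the leading constant when $\Lambda=o(\log\log n)$. Otherwise it determines the gap only up to a constant factor.
\end{remark}

\section{Impact of short cycles}
\label{sec:cycles}

\subsection{Graphs with few short cycles}

Since $\sigma(\ell)\le n$ and $\log n\le n^{1-1/d}$, term $\ell$ of \eqref{eq:Lambda} is at most $(\log n)/\ell$. Therefore,
\begin{equation}
\label{eq:few}
\Lambda\le\frac{\log n}{g}\qquad\text{whenever}\qquad\sigma(\ell)\le\frac{n^{1-1/d}}{\log n}\quad\text{for all}\quad\ell<g.
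\end{equation}
This applies in particular when $g$ is the girth.

\begin{corollary}
\label{cor:few}
For any $m=m(n)\ge n$, we have $\Gap(m)=\log_d\log n+O(1)$ with high probability in each of the following cases.
\begin{enumerate}
\item[(a)] The graphs satisfy Assumption \ref{ass:expander} and have girth $\Omega(\log n)$.
\item[(b)] The graph is drawn uniformly among the $k$-regular graphs on $n$ vertices.
\end{enumerate}
\end{corollary}

\begin{proof}
Case (a) follows from \eqref{eq:few}. In case (b), Assumption \ref{ass:expander} holds with high probability for any fixed $\lambda\in(2\sqrt{k-1},k)$ by \cite{Friedman}. Let $g:=(\log n)/(4\log k)$. In the configuration model, the expected number of cycles of length $j\le g$ is at most $(1+o(1))(k-1)^j/(2j)$, and the graph is simple with probability bounded away from zero \cite{Bollobas}. Thus $E[\sigma(g)]\le Cn^{1/4}$, so $\sigma(g)\le n^{1/3}$ with high probability. Then \eqref{eq:few} gives $\Lambda\le4\log k$.
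\end{proof}

For example, two walks on a random cubic graph attain the gap $\log_2\log n+O(1)$ using two fresh random bits per ball, although the graph contains a triangle with probability bounded away from zero.

\subsection{Phase transition in the girth}

On a vertex-transitive expander of girth $g$ we have $\sigma(g)=n$, so the gap is $\Theta(\log\log n+(\log n)/g)$. The next proposition shows that this order occurs for every prescribed girth.

\begin{proposition}
\label{prop:example}
There exists $c>0$ such that, for infinitely many $n$ and every integer $3\le g\le c\log n$, some $14$-regular graph on $n$ vertices has girth $g$, satisfies Assumption \ref{ass:expander} with $\lambda=10$, and has $\Lambda\ge(\log n)/(2dg)$.
\end{proposition}

\begin{proof}
By \cite{LPS}, for infinitely many $n$ there is a $14$-regular graph $H$ of girth at least $\frac23\log_{13}n$ that satisfies Assumption \ref{ass:expander} with $\lambda=2\sqrt{13}$. Take $c$ so small that the girth of $H$ exceeds $4g+1$ and $14^{4g+1}\le n^{1/(2d)}$. A maximal set of vertices at pairwise distances larger than $4g$ then has at least $n^{1-1/(2d)}$ elements. For each $x_1$ in this set, choose a path $x_0,x_1,\dots,x_{g+1}$ and replace the edges $x_0x_1$ and $x_gx_{g+1}$ by $x_1x_g$ and $x_0x_{g+1}$.

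The new graph is $14$-regular and has $\sigma(g)\ge n^{1-1/(2d)}$, which gives the bound on $\Lambda$. The change in the adjacency matrix is a direct sum of signed $4$-cycles, so it has norm at most $2$, and $2\sqrt{13}+2<10$.

A cycle shorter than $g$ would have to use a new edge. Different paths are more than $2g$ apart in $H$, so all its new edges would come from one path, and it would lie within distance $2g$ of the corresponding $x_1$. This ball is a tree in $H$. After the replacement, $x_0x_{g+1}$ is a bridge of the ball and the only cycle in the ball is $x_1,\dots,x_g$. Hence the girth is $g$.
\end{proof}

Together with Theorem \ref{thm:main} and \eqref{eq:few}, this answers the question of \cite{ABLS}. If the girth is $\Omega(\log n/\log\log n)$, then the maximum load after $n$ steps is $\Theta(\log\log n)$ on every expander. For any girth of smaller order this fails on some expanders. At the girth $\lceil10\log_{k-1}\log n\rceil$, the graphs of Proposition \ref{prop:example} give a maximum load of order $\log n/\log\log n$, the same order as with a single walk.

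\section{Proof of the main result}
\label{sec:proof}

Theorem \ref{thm:main} is vacuous when $\log n\le C$, so we assume throughout that $n$ exceeds a sufficiently large constant. Section \ref{sub:frozen} sets up the freezing argument. Section \ref{sub:potential} uses it to bound an exponential potential uniformly in time. The upper and lower bounds are then derived in Sections \ref{sub:upper} and \ref{sub:lower}.

\subsection{Frozen loads}
\label{sub:frozen}

Let $u(s)$ be the probability that a walk is at a given vertex after $s$ steps, maximized over the vertex and the initial directed edge. The next two lemmas are proved in Appendix \ref{app:proofs}.

\begin{lemma}
\label{lem:mixing}
There exist constants $\gamma\in(0,1]$ and $K\ge1$ such that, with $w:=\lceil\gamma^{-1}\log n\rceil$,
\[
\sum_{s=1}^w\e^{\gamma s}u(s)\le K\qquad\text{and}\qquad\left|P\left(W_a(t)=v\mid\F_{t-s}\right)-\frac1n\right|\le\frac K{n^2}\quad\text{for all}\quad s\ge w.
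\]
\end{lemma}

Thus, given $\F_{t-w}$, the candidates of ball $t$ are independent and each takes every value with probability between $1/(2n)$ and $2/n$. We use this without further comment.

To control the effect of freezing, we count the recent visits to a bin:
\[
N_a(t,v):=\sum_{t-w<s<t}\ind{W_a(s)=v}\qquad\text{and}\qquad N(t,v):=\sum_{a=1}^dN_a(t,v).
\]
A bin can receive a ball only when it is visited, so
\begin{equation}
\label{eq:influence}
0\le X_{t-1}(v)-X_{t-w}(v)\le N(t,v).
\end{equation}
Let $r(v)\ge3$ be the smallest positive length of a non-backtracking walk from $v$ to $v$.

\begin{lemma}
\label{lem:visits}
Let $\kappa:=\gamma/(4K)$. The following bounds hold for all $a$, $t$ and $v$.
\begin{enumerate}
\item[(a)] $E[\e^{\kappa N_a(t,v)}\mid\F_{t-w}]\le2$ and $E[\ind{W_a(t)=v}\e^{\kappa N_a(t,v)}\mid\F_{t-w}]\le2K/n$.
\item[(b)] If $0<x\le\kappa r(v)$, then $E[\e^{xN_a(t,v)}\mid\F_{t-w}]\le2\e^x$ and $E[\ind{W_a(t)=v}\e^{xN_a(t,v)}]\le2/n$.
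\end{enumerate}
\end{lemma}

Because the walks are independent, (a) implies that
\begin{equation}
\label{eq:visits}
E\left[\ind{W_a(t)=v}\e^{\kappa N(t,v)}\mid\F_{t-w}\right]\le\frac{2^dK}n.
\end{equation}
The fluctuations around the frozen conditional means are handled by martingales.

\begin{lemma}
\label{lem:martingale}
Let $Z_t$ be square integrable and $\F_t$-measurable, and set $\xi_t:=Z_t-E[Z_t\mid\F_{t-w}]$. For any finitely supported real sequence $(b_t)$,
\[
E\Big[\Big(\sum_tb_t\xi_t\Big)^2\Big]\le w\sum_tb_t^2E\left[Z_t^2\right].
\]
\end{lemma}

\begin{proof}
Along each residue class modulo $w$, the $\xi_t$ are martingale differences and hence orthogonal. Combine the $w$ classes by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Exponential potential}
\label{sub:potential}

We need two elementary facts, whose proofs are also in Appendix \ref{app:proofs}.

\begin{lemma}
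\label{lem:sinh}
If $Z$ and $Z'$ are independent and identically distributed, have mean zero and take finitely many values, then $E|\sinh Z-\sinh Z'|\ge(E[\cosh Z]-1)/3$.
\end{lemma}

\begin{lemma}
\label{lem:delay}
Let $F_t\ge0$ be integrable, with $F_t=F_0$ deterministic for $t\le0$. Suppose that $0<\theta\le1/(2w)$, $b\ge0$ and $F_t-F_{t-1}\le-\theta F_{t-w}+b+\xi_t$ for all $t\ge1$. Then
\[
F_t\le F_0+\frac b\theta+\theta\sum_{t-w<s\le t}F_s+\sum_{s=1}^t(1+\theta)^{s-t-1}\xi_s.
\]
If all the $\xi_t$ have mean zero, then $E[F_t]\le2(F_0+b/\theta)$ for all $t$.
\end{lemma}

The following proposition requires no condition on the cycles of $G$.

\begin{proposition}
\label{prop:potential}
There exists a constant $\alpha>0$ such that $\Gamma_t:=\sum_v\cosh(\alpha Y_t(v))$ satisfies
\[
E[\Gamma_t]\le6n\qquad\text{and}\qquad P(\Gamma_t>5n)\le\frac{Cw}n\qquad\text{for all}\quad t.
\]
\end{proposition}

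\begin{proof}
Let $0<\beta\le\kappa/2$, $\varphi(x):=\cosh(\beta x)$ and $\Gamma^\beta_t:=\sum_v\varphi(Y_t(v))$. Fix $t\ge1$ and abbreviate $y:=Y_{t-1}$, $\bar y:=Y_{t-w}$, $\bar\Gamma:=\Gamma^\beta_{t-w}$, $W_a:=W_a(t)$ and $N(v):=N(t,v)$. The bin that receives ball $t$ has normalized load $y_*:=\min_ay(W_a)$, and therefore
\begin{equation}
\label{eq:increment}
\Gamma_t^\beta-\Gamma_{t-1}^\beta=\Big[\varphi\big(y_*+1-\tfrac1n\big)-\varphi\big(y_*-\tfrac1n\big)\Big]+\sum_v\Big[\varphi\big(y(v)-\tfrac1n\big)-\varphi(y(v))\Big].
\end{equation}
By \eqref{eq:influence}, we have $\bar y(v)-1\le y(v)-1/n$ and $y(v)\le\bar y(v)+N(v)$. Since $\varphi'$ is increasing, the right-hand side of \eqref{eq:increment} is at most
\[
\min_a\varphi'\big(\bar y(W_a)+N(W_a)+1\big)-\frac1n\sum_v\varphi'\big(\bar y(v)-1\big).
\]
Now use $\varphi''=\beta^2\varphi$, $\varphi(x+h)\le\e^{\beta|h|}\varphi(x)$ and $(j+1)\e^{\beta(j+1)}\le C\e^{\kappa j}$ for $j\ge0$. This yields
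\[
\Gamma_t^\beta-\Gamma_{t-1}^\beta\le\min_{a=1,2}\varphi'(\bar y(W_a))-\frac1n\sum_v\varphi'(\bar y(v))+C\beta^2\Big[\frac{\bar\Gamma}n+\sum_{a=1}^d\varphi(\bar y(W_a))\e^{\kappa N(W_a)}\Big],
\]
where $C$ does not depend on $\beta$. The last term is the whole error caused by freezing. By \eqref{eq:visits}, its conditional mean given $\F_{t-w}$ is at most $C\beta^2\bar\Gamma/n$.

Replacing $W_1$ and $W_2$ by independent uniform vertices $U$ and $U'$ changes the conditional mean of the first term by at most $C\beta\bar\Gamma/n^2$, by Lemma \ref{lem:mixing}. Since $\min\{x,x'\}=(x+x'-|x-x'|)/2$, the first two terms then have conditional mean
\[
-\frac\beta2E\Big[\big|\sinh(\beta\bar y(U))-\sinh(\beta\bar y(U'))\big|\ \Big|\ \F_{t-w}\Big]\le-\frac\beta6\left(\frac{\bar\Gamma}n-1\right).
\]
Here we used Lemma \ref{lem:sinh} and $\sum_v\bar y(v)=0$. Consequently, there is a constant $\alpha\in(0,\kappa/4]$ such that
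\[
E\left[\Gamma_t^\beta-\Gamma_{t-1}^\beta\mid\F_{t-w}\right]\le-\frac\beta{12n}\Gamma^\beta_{t-w}+\frac\beta6\qquad\text{for}\quad\beta\in\{\alpha,2\alpha\}.
\]
Apply Lemma \ref{lem:delay} with $F_0=n$, $\theta=\beta/(12n)$, $b=\beta/6$ and $\xi_t$ equal to the increment minus its conditional mean. We get $E[\Gamma_t^\beta]\le6n$ for both values of $\beta$.

For the tail bound take $\beta=\alpha$. By \eqref{eq:increment}, $|\Gamma_t-\Gamma_{t-1}|\le C[\Gamma_{t-1}/n+\varphi(y_*)]$. As $\cosh^2x\le\cosh2x$, Jensen's inequality and \eqref{eq:influence} give
\[
(\Gamma_t-\Gamma_{t-1})^2\le\frac Cn\Gamma_{t-1}^{2\alpha}+C\sum_a\cosh\big(2\alpha\bar y(W_a)\big)\e^{\kappa N(W_a)}.
\]
This has mean at most $C$ by \eqref{eq:visits} and the bound on $E[\Gamma^{2\alpha}]$. In the inequality of Lemma \ref{lem:delay} we have $F_0+b/\theta=3n$. The next term has mean at most $Cw$, and the last one has second moment at most $Cw/\theta\le Cwn$ by Lemma \ref{lem:martingale}. Each of these two terms exceeds $n$ with probability at most $Cw/n$.
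\end{proof}

\subsection{Upper bound}
\label{sub:upper}

Let $\Lambda_1:=\Lambda+\log k\ge1$. A non-backtracking walk of length at most $\ell$ from $v$ to $v$ contains a cycle of length at most $\ell$, which lies within distance $\ell/2$ of $v$. Thus, \eqref{eq:Lambda} implies that
\begin{equation}
\label{eq:count}
\left|\{v:r(v)\le\ell\}\right|\le k^\ell\sigma(\ell)\le\frac{n^{1-1/d}\e^{\Lambda_1\ell}}{\log n}\qquad\text{for all}\quad\ell>0.
\end{equation}
We define
\[
\ell_0:=\frac{\log n}{8d\Lambda_1},\qquad B:=\{v:r(v)\le\ell_0\},\qquad\varepsilon:=\e^{-\gamma\ell_0/2},
\]
and we note that $|B|/n\le n^{-7/(8d)}$ and $\varepsilon^2\ge n^{-1/(8d)}$.

Let $O_a(t)$ be the event that $N(t,W_a(t))\ge1$. By \eqref{eq:influence},
\begin{equation}
\label{eq:stale}
W_a(t)\in S_h(t-1)\quad\text{implies that}\quad W_a(t)\in S_h(t-w)\quad\text{or}\quad O_a(t)\text{ holds}.
\end{equation}
If $O_a(t)$ holds, then $W_a(t)\in B$, or $W_a(t)=W_a(t-s)$ with $\ell_0<s<w$, or $W_a(t)$ is one of at most $dw$ bins recently visited by the other walks. Hence, Lemma \ref{lem:mixing} gives
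\begin{equation}
\label{eq:staleprob}
P\big(O_a(t)\mid\F_{t-w},(W_b)_{b\ne a}\big)\le\frac{2|B|}n+K\e^{-\gamma\ell_0}+\frac{2dw}n\le C\varepsilon^2.
\end{equation}

Since loads are nondecreasing, it suffices to bound them at time $Rn$, where $R:=\lceil m/n\rceil$. We only look at the interval
\[
T:=(i_0n,Rn],\qquad\text{where}\qquad i_0:=(R-L)^+\quad\text{and}\quad L:=\lceil\alpha^{-1}\log(20n)\rceil.
\]
We first find a level that few bins reach. Then we bound the loads outside of $B$, and finally those in $B$.

\subsubsection{Layered induction}

\begin{proposition}
\label{prop:layers}
There exists a deterministic integer $z$ with $R\le z\le R+\log_d\log n+C\Lambda_1$ such that, with probability at least $1-Cn^{-1/3}$,
\begin{equation}
\label{eq:layers}
S_R(i_0n)=\emptyset\qquad\text{and}\qquad|S_z(Rn)|\le\varepsilon n.
\end{equation}
\end{proposition}

\begin{proof}
Let $\nu_h(i):=|S_h(in)|/n$ and $\theta:=\e^{-\alpha}$. By Proposition \ref{prop:potential}, with probability at least $1-CLw/n$ we have $\Gamma_{in}\le5n$ for all $i_0\le i\le R$. In this event
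\begin{equation}
\label{eq:base}
\nu_h(i)\le10\,\theta^{h-i}\qquad\text{for all}\quad h\quad\text{and}\quad i_0\le i\le R.
\end{equation}
This gives $S_R(i_0n)=\emptyset$ if $i_0=R-L$, and the same is obvious if $i_0=0$.

If $\ell_0\le\sqrt{\log n}$, then $\ell_0\le(\log n)/\ell_0=8d\Lambda_1$, and \eqref{eq:base} shows that we may take $z:=R+\lceil\alpha^{-1}\log(10/\varepsilon)\rceil$. So suppose that $\ell_0>\sqrt{\log n}$. Then $L\varepsilon$ is smaller than any prescribed constant for large $n$.

Let $h\ge R$. Each bin in $S_{h+1}(in)$ received a ball, at some time $t\in(i_0n,in]$, when its load was $h$. At that time all the walks were in $S_h(t-1)$. By \eqref{eq:stale},
\[
n\nu_{h+1}(i)\le\sum_{i_0n<t\le in}I_t,\qquad\text{where}\qquad I_t:=\prod_a\ind{W_a(t)\in S_h(t-w)}+\sum_a\mathbf 1_{O_a(t)}.
\]
If $t\le i'n$, then $E[I_t\mid\F_{t-w}]\le(2\nu_h(i'))^d+C\varepsilon^2$ by \eqref{eq:staleprob}. By Lemma \ref{lem:martingale} and Chebyshev's inequality, the sum of the $I_t$ exceeds the sum of these conditional means by more than $n^{3/4}$ with probability at most $CLw/\sqrt n$. Therefore, outside an event of probability $Cn^{-1/3}$, both \eqref{eq:base} and
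\begin{equation}
\label{eq:recursion}
\nu_{h+1}(i)\le\sum_{i_0<i'\le i}\big(2\nu_h(i')\big)^d+CL\varepsilon^2+n^{-1/4}
\end{equation}
hold, the latter for all $i_0<i\le R$ and $R\le h\le R+\log n$.

Let $C_1:=2^{d+1}/(1-\theta)$ and fix a constant integer $j_0$ such that $\beta_0:=10\theta^{j_0}\le1/(\e C_1)$. Define $\beta_{j+1}:=C_1\beta_j^d$. We claim that, for $0\le j\le\lceil\log_d\log n\rceil$,
\[
\nu_{R+j_0+j}(i)\le\max\{\beta_j\theta^{R-i},\varepsilon\}\qquad\text{for all}\quad i_0<i\le R.
\]
The case $j=0$ is \eqref{eq:base}. If the claim holds for $j$, then \eqref{eq:recursion} yields
\[
\nu_{R+j_0+j+1}(i)\le\frac{2^d\beta_j^d\theta^{R-i}}{1-\theta}+CL\varepsilon^2+n^{-1/4}\le\frac{\beta_{j+1}\theta^{R-i}}2+\frac\varepsilon2,
\]
which proves it for $j+1$. Finally, $C_1\beta_{j+1}\le(C_1\beta_j)^d$, so $\beta_j\le\exp(-d^j)$. For $j=\lceil\log_d\log n\rceil$ this is at most $1/n\le\varepsilon$, and we take $z:=R+j_0+j$.
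\end{proof}

\subsubsection{Bins far from short cycles}

\begin{proposition}
\label{prop:far}
There exists a deterministic integer $z'$ with $z\le z'\le z+C\Lambda_1$ such that, with probability at least $1-Cn^{-1/3}$, both \eqref{eq:layers} and $S_{z'}(Rn)\subset B$ hold.
\end{proposition}

\begin{proof}
Fix $v\notin B$. For $t\in T$, let $J_t$ be the indicator of the following event: $|S_z(t-w)|\le\varepsilon n$, and there exist $a\ne b$ such that $W_a(t)=v$ and either $W_b(t)\in S_z(t-w)$ or $O_b(t)$ holds. Set $J_t:=0$ for $t\notin T$. If ball $t$ goes to $v$ when the load of $v$ is at least $z$, then all the walks are in $S_z(t-1)$. By \eqref{eq:stale},
\begin{equation}
\label{eq:loadv}
X_{Rn}(v)\le z+\sum_tJ_t\qquad\text{whenever \eqref{eq:layers} holds}.
\end{equation}
Moreover, \eqref{eq:staleprob} implies that
\[
E[J_t\mid\F_{t-w}]\le d^2\,\frac2n\left(2\varepsilon+C\varepsilon^2\right)\le\frac{C\varepsilon}n.
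\]

Let $\beta:=\ell_0\min\{\kappa,\gamma/(2d+2)\}$, so that $\beta\le\kappa r(v)$ and $\varepsilon\e^{(d+1)\beta}\le1$. Cover $T$ by at most $Ln/w+1$ blocks $(\tau_i,\tau_{i+1}]$, where $\tau_i:=i_0n+iw$, and let $M_i$ be the sum of the $J_t$ over block $i$. After the first time $t$ in the block with $J_t=1$, every further contribution requires a visit to $v$ during $(t,t+w)$. Hence,
\[
\e^{\beta M_i}\le1+\sum_{\tau_i<t\le\tau_{i+1}}J_t\,\e^{\beta+\beta N(t+w,v)}.
\]
In term $t$, condition first on $\F_t$ and apply Lemma \ref{lem:visits}(b), and then condition on $\F_{t-w}$. We obtain
\[
E\left[\e^{\beta M_i}\mid\F_{\tau_{i-1}}\right]\le1+w\,\frac{C\varepsilon}n\,\e^\beta\left(2\e^\beta\right)^d\le1+\frac{Cw}n.
\]
Since $M_{i-2}$ is $\F_{\tau_{i-1}}$-measurable, this bound can be iterated along the even blocks and along the odd blocks. The Cauchy--Schwarz inequality then gives
\[
E\Big[\exp\Big(\frac\beta2\sum_tJ_t\Big)\Big]\le\e^{CL}\le n^{C_2}
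\]
for some constant $C_2$. Thus $P(\sum_tJ_t\ge x)\le n^{-2}$ for $x:=\lceil2(C_2+2)(\log n)/\beta\rceil\le C\Lambda_1$. Let $z':=z+x$, and conclude by \eqref{eq:loadv} and a union bound over $v$.
\end{proof}

\subsubsection{Bins close to short cycles}

\begin{proposition}
\label{prop:near}
Let $j:=\lceil(\Lambda_1+1)/\kappa\rceil$. With probability at least $1-C/\log n$, all the loads at time $Rn$ are at most $z'+j$.
\end{proposition}

\begin{proof}
Call a time $t\in T$ \emph{critical} if all the walks are in $B$ at time $t$. This has probability $(|B|/n)^d\le n^{-7/8}$. Note also that $(|B|/n)^{d-1}\le n^{-7/16}$. We first exclude two events.
\begin{enumerate}
\item[(a)] There are critical times $s\le t-w$ and $t$ such that $W_b(s)=W_a(t)$ for some $a$ and $b$. Conditioning on $\F_s$, we see that the probability of this event is at most
\[
(Ln)^2\,n^{-7/8}\,d^2\,\frac2n\left(\frac{2|B|}n\right)^{d-1}\le CL^2n^{-5/16}.
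\]
\item[(b)] There are a critical time $t$ and a time $s\in(t-w,t)$ such that $W_b(s)=W_a(t)$ for some $a\ne b$. Conditioning on the walks other than $a$, we see that the probability of this event is at most
\[
Ln\,w\,d^2\,\frac1n\left(\frac{|B|}n\right)^{d-1}\le CLwn^{-7/16}.
\]
\end{enumerate}

Suppose that neither event occurs and that the event of Proposition \ref{prop:far} does. If a ball $s\le Rn$ is placed in a bin of load at least $z'$, then $s\in T$ and all the walks are in $S_{z'}(Rn)\subset B$, so $s$ is critical.

Assume that some load exceeds $z'+j$ at time $Rn$. Then there is a critical time $t$ such that $X_{t-1}(W_a(t))\ge z'+j$ for every $a$. Each bin $W_a(t)$ has therefore received at least $j$ balls at earlier critical times. Since (a) fails, these times lie in $(t-w,t)$. Since (b) fails, the walk that was at the bin at these times is walk $a$ itself. Hence,
\begin{equation}
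\label{eq:circling}
N_a(t,W_a(t))\ge j\qquad\text{for all}\quad a.
\end{equation}

For fixed $t$, the $d$ events in \eqref{eq:circling} are independent. By Lemma \ref{lem:visits}(b) with $x=\kappa r(v)$ and by \eqref{eq:count}, each has probability at most
\[
\frac2n\sum_v\e^{-\kappa jr(v)}\le\frac{2n^{-1/d}}{\log n}\sum_{\ell\ge3}\e^{(\Lambda_1-\kappa j)\ell}\le\frac{n^{-1/d}}{\log n}.
\]
So \eqref{eq:circling} holds for some $t\in T$ with probability at most $L/(\log n)^d\le C/\log n$.
\end{proof}

\subsection{Lower bound}
\label{sub:lower}

Throughout this section $m\ge n$ and $t_0:=m-n$.

\subsubsection{The doubly logarithmic term}

\begin{proposition}
\label{prop:loglog}
With probability at least $1-Cn^{-1/3}$, we have $\Gap(m)\ge\log_d\log n-C$.
\end{proposition}

\begin{proof}
Choose constants $D_0$ and $D$ with $10\e^{-\alpha D_0}\le1/2$ and $2K\e^{-\kappa D}\le1/4$. Define
\[
h_0:=\left\lceil\frac{t_0}n-D_0\right\rceil,\qquad t_{j+1}:=t_j+\left\lfloor\frac n{2^{j+1}}\right\rfloor,\qquad\beta_0:=\frac12,\qquad\beta_{j+1}:=\frac{(\beta_j/4)^d}{2^{j+3}d(D+1)}.
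\]
Then $t_j\le m$ and $\log(1/\beta_j)\le Cd^j$. Hence, there is an integer $j_*$ with $\log_d\log n-C\le j_*\le\log_d\log n$ such that $\beta_j\ge n^{-1/4}$ for all $j\le j_*$. It suffices to prove that $|S_{h_0+j}(t_j)|\ge\beta_jn$ for all $j\le j_*$ with the stated probability. The case $j=0$ holds if $\Gamma_{t_0}\le5n$, and so it is covered by Proposition \ref{prop:potential}.

Let $j<j_*$ and $h:=h_0+j$. For $t_j+w<t\le t_{j+1}$, let $I_t$ be the indicator of the event that
\[
X_{t-w}(W_a(t))=h\qquad\text{and}\qquad N_a(t,W_a(t))\le D\qquad\text{for all}\quad a.
\]
There are at least $n/2^{j+2}$ such times. By Lemma \ref{lem:martingale}, outside an event of probability $w/\sqrt n$,
\begin{equation}
\label{eq:lowerdev}
\sum_tI_t\ge\sum_tE[I_t\mid\F_{t-w}]-n^{3/4}.
\end{equation}

If $I_t=1$, then the bin $v$ that receives ball $t$ has load $h$ at time $t-w$ and a larger load at time $t$. So $v\in S_{h+1}(t_{j+1})$ and $t\in[\tau,\tau+w)$, where $\tau$ is the time at which the load of $v$ becomes $h+1$. Each walk is at $v$ at no more than $D+1$ of the times that are counted for $v$, as is seen by considering the last one. Therefore,
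\begin{equation}
\label{eq:multiplicity}
d(D+1)\left|S_{h+1}(t_{j+1})\right|\ge\sum_tI_t.
\end{equation}

Suppose that $|S_h(t_j)|\ge\beta_jn$ but $|S_{h+1}(t_{j+1})|<\beta_{j+1}n$. Then at least $\beta_jn/2$ bins have load exactly $h$ at each time in $[t_j,t_{j+1}]$. By Lemmas \ref{lem:mixing} and \ref{lem:visits}(a),
\[
P\big(W_a(t)=v,\ N_a(t,v)\le D\mid\F_{t-w}\big)\ge\frac1{2n}\qquad\text{for all}\quad v,
\]
and thus $E[I_t\mid\F_{t-w}]\ge(\beta_j/4)^d$. Now \eqref{eq:lowerdev} and \eqref{eq:multiplicity} give $|S_{h+1}(t_{j+1})|\ge2\beta_{j+1}n-n^{3/4}\ge\beta_{j+1}n$, a contradiction. A union bound over $j$ completes the proof.
\end{proof}

\subsubsection{The contribution of short cycles}

Only a small fraction of the bins may lie on short cycles, so Proposition \ref{prop:potential} does not rule out that all of these are far below the average. The next lemma does; its proof is in Appendix \ref{app:proofs}.

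\begin{lemma}
\label{lem:single}
There exists a constant $\alpha'>0$ such that $E[\e^{-\alpha'Y_t(v)}]\le C$ for all $t$ and $v$.
\end{lemma}

\begin{proposition}
\label{prop:cycles}
There exists a constant $C_3$ such that, if $\Lambda\ge C_3\log\log n$, then $\Gap(m)\ge c\Lambda$ with probability at least $1-C/\log n$.
\end{proposition}

\begin{proof}
Take $C_3:=\max\{2,8d(\log k)/\alpha'\}$ and let $\ell$ attain the maximum in \eqref{eq:Lambda}. Then $\sigma(\ell)=n^{1-1/d}\e^{\Lambda\ell}/\log n$ and $\Lambda\ell\le\log n$. Set
\[
q:=\left\lfloor\frac{\Lambda\ell}{2\log k}\right\rfloor\qquad\text{and}\qquad D:=\frac q{2d\ell}\ge\frac\Lambda{8d\log k}.
\]
For each of the $\sigma(\ell)$ vertices $v$ on short cycles, fix a cycle $\mathcal C_v$ through $v$ of length at most $\ell$. Call $v$ \emph{suitable} if the average of $Y_{t_0}^-$ over $\mathcal C_v$ is at most $D$. By Jensen's inequality and Lemma \ref{lem:single}, this fails with probability at most $C\e^{-\alpha'D}\le C/\log n$. By Markov's inequality, at least $\sigma(\ell)/2$ vertices are suitable with probability at least $1-C/\log n$. This event belongs to $\F_{t_0}$, and we assume that it occurs.

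The interval $(t_0,m]$ contains at least $cn/\log n$ disjoint intervals of $w+q$ steps. Such an interval is a success if each walk is at a suitable vertex $v$ after $w$ steps and stays on $\mathcal C_v$ for the remaining $q$ steps. A walk at $v$ can follow $\mathcal C_v$ in at least one direction without backtracking. Given the past, the probability of a success is thus at least
\[
\left(\frac{\sigma(\ell)}{4n}\,k^{-q}\right)^d\ge\frac1n\left(\frac{\e^{\Lambda\ell/2}}{4\log n}\right)^d\ge\frac{(\log n)^4}{16n},
\]
because $\Lambda\ell/2\ge3\log\log n$. So there is a success with probability at least $1-\exp(-c(\log n)^3)$.

In a success, $q$ balls are placed in the union $A$ of the $d$ cycles, and $|A|\le d\ell$. Hence,
\[
\sum_{v\in A}\left(X_m(v)-\frac{t_0}n\right)\ge q-d\ell D=d\ell D.
\]
Some term of this sum is at least $D$, and we conclude that $\Gap(m)\ge D-1\ge c\Lambda$.
\end{proof}

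\begin{proof}[Proof of Theorem \ref{thm:main}]
The upper bound follows from Propositions \ref{prop:layers}, \ref{prop:far} and \ref{prop:near}, since $z'+j\le R+\log_d\log n+C\Lambda_1$ and $R<m/n+1$. Proposition \ref{prop:loglog} gives the first lower bound. It also gives $\Gap(m)\ge c\Lambda$ when $\Lambda<C_3\log\log n$, and Proposition \ref{prop:cycles} covers the remaining case.
\end{proof}

\begin{appendices}
\section{Proofs of several results}
\label{app:proofs}

\begin{proof}[Proof of Lemma \ref{lem:mixing}]
Start a walk from a given directed edge. Let $p_s$ be the distribution of its position after $s$ steps, where $p_{-1}$ and $p_0$ are the point masses at the endpoints of the edge. The neighbors of the current vertex are the previous vertex and the $k-1$ equally likely next vertices. Hence, the adjacency matrix $A$ satisfies
\[
Ap_s=p_{s-1}+(k-1)p_{s+1}\qquad\text{for all}\quad s\ge0.
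\]
The component $x_s$ of $p_s$ along an eigenvector with eigenvalue $\mu\in[-\lambda,\lambda]$ is therefore
\[
x_s=f_sx_0-\frac{f_{s-1}x_{-1}}{k-1},\qquad\text{where}\qquad f_s:=\sum_{i=0}^s\zeta_1^i\zeta_2^{s-i},
\]
and $\zeta_1$ and $\zeta_2$ are the roots of $(k-1)\zeta^2-\mu\zeta+1$. This polynomial is positive at $\pm1$ and $\zeta_1\zeta_2=1/(k-1)$, so both roots lie in the open unit disc. By compactness, their moduli are at most some $\rho=\rho(k,\lambda)\in(0,1)$.

The Euclidean distance between $p_s$ and the uniform distribution is then at most $(s+1)\rho^s+s\rho^{s-1}\le K_0\e^{-2\gamma s}$, for suitable constants $K_0$ and $\gamma\in(0,1]$. This gives the second claim. Since $1/n\le\e^{1-\gamma w}$, we also have $\e^{\gamma s}u(s)\le\e^{1-\gamma(w-s)}+K_0\e^{-\gamma s}$, and summing over $s\le w$ gives the first.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:visits}]
For $\theta>0$ we have
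\begin{equation}
\label{eq:expansion}
(1+\theta)^{N_a(t,v)}=\sum_{A\subset(t-w,t)}\theta^{|A|}\,\ind{W_a(s)=v\text{ for all }s\in A}.
\end{equation}
By the Markov property, the probability of prescribed visits is bounded by the product of the values of $u$ at the successive time gaps.

For (a), let $\theta:=\e^\kappa-1\le1/(2K)$. The sets with $j$ elements contribute at most $(\theta K)^j$ to the conditional mean of \eqref{eq:expansion}, which proves the first bound. If we also require $W_a(t)=v$, then there are $j+1$ gaps $s_0,\dots,s_j$ and they add up to $w$. Thus,
\[
\prod_{i=0}^ju(s_i)=\e^{-\gamma w}\prod_{i=0}^j\e^{\gamma s_i}u(s_i).
\]
As $\e^{-\gamma w}\le1/n$, these sets contribute at most $\theta^jK^{j+1}/n$, which proves the second bound.

For (b), let $\theta:=\e^x-1$. The inequality $y^p\le1+py$, for $y\ge0$ and $0<p\le1$, shows that $\theta\le\e^{\gamma r(v)}/(4K)$. Any two visits of a walk to $v$ are at least $r(v)$ steps apart, and
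\[
\theta\sum_{r(v)\le s\le w}u(s)\le\theta K\e^{-\gamma r(v)}\le\frac12.
\]
For the first bound, the first visit to $v$ contributes a factor $\e^x$. Apply the strong Markov property at that time and expand the later visits as in \eqref{eq:expansion}; they contribute at most $\sum_j2^{-j}=2$. For the second bound, the walk is at $v$ at the earliest time of $A\cup\{t\}$ with probability $1/n$ by stationarity. The remaining $|A|$ gaps lie between $r(v)$ and $w$, so the sum over $A$ is at most $2/n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sinh}]
Let $\mu$ be a median of $Z$. By symmetry we may assume that $\mu\ge0$. A median minimizes the mean absolute deviation, so
\[
\Delta:=E|\sinh Z-\sinh\mu|\le E|\sinh Z-\sinh Z'|.
\]
If $\mu>0$, then $E[Z^-]=E[Z^+]\ge\mu/2$ and $p:=P(Z<0)\in(0,1/2]$. The convexity of $\sinh$ on $[0,\infty)$ gives
\[
\Delta\ge E[\sinh Z^-]\ge p\sinh\frac\mu{2p}\ge\frac{\sinh\mu}2.
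\]
The bound $\sinh\mu\le2\Delta$ is trivial if $\mu=0$. Hence $E[\cosh Z]-1\le E|\sinh Z|\le\Delta+\sinh\mu\le3\Delta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:delay}]
Let $V_t:=F_t-\theta\sum_{t-w<s\le t}F_s\le F_t$. For $t\ge1$,
\[
V_t-V_{t-1}=F_t-F_{t-1}-\theta F_t+\theta F_{t-w}\le-\theta V_t+b+\xi_t.
\]
Thus $V_t\le(V_{t-1}+b+\xi_t)/(1+\theta)$, and iterating proves the first claim. Taking expectations in that claim, we see that $M:=\max_{s\le t}E[F_s]$ satisfies $M\le F_0+b/\theta+M/2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:single}]
Choose constants $D_1,D>0$ with $10\e^{-\alpha D_1}\le1/(40d)$ and $2^dK\e^{-\kappa D}\le1/20$. Then choose $\alpha'\in(0,\alpha/4]$ so small that $(1-\e^{-\alpha'})\e^{-\alpha'D}\ge6\alpha'/7$. Let $F_t:=\e^{-\alpha'Y_t(v)}$, and for $t\ge1$ let $I_t$ indicate that ball $t$ is placed in $v$. Then
\[
F_t-F_{t-1}\le F_{t-1}\left[\e^{\alpha'/n}-1-\left(1-\e^{-\alpha'}\right)I_t\right].
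\]
By \eqref{eq:influence}, we have $\e^{-\alpha'N(t,v)}F_{t-w}\le F_{t-1}\le\e^{\alpha'w/n}F_{t-w}$, and so
\[
F_t-F_{t-1}\le\alpha'F_{t-w}\left[\frac5{4n}-\frac67I_t\ind{N(t,v)\le D}\right].
\]

Let $H\in\F_{t-w}$ be the event that $\Gamma_{t-w}\le5n$ and $Y_{t-w}(v)<-D_1-D$. On $H$, at most $n/(40d)$ bins have $Y_{t-w}<-D_1$. For $a=1,2$, consider the event that $W_a(t)=v$, that $N(t,v)\le D$, and that all the other walks are at bins with $Y_{t-w}\ge-D_1$. On $H$ these two events are disjoint, and each implies $I_t=1$ by \eqref{eq:influence}. By Lemma \ref{lem:mixing} and \eqref{eq:visits}, each has conditional probability at least
\[
\frac{19}{20}\left(\frac1n-\frac K{n^2}\right)-\frac1{20n}\ge\frac7{8n}.
\]
It follows that
\[
E[F_t-F_{t-1}]\le-\frac{\alpha'}{4n}E[F_{t-w}]+\frac{3\alpha'}{2n}E\left[F_{t-w}\mathbf 1_{H^c}\right].
\]
Since $F_{t-w}^4\le2\Gamma_{t-w}$, H\"older's inequality and Proposition \ref{prop:potential} yield
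\[
E\left[F_{t-w}\mathbf 1_{H^c}\right]\le\e^{\alpha'(D_1+D)}+(12n)^{1/4}\left(\frac{Cw}n\right)^{3/4}\le C.
\]
Lemma \ref{lem:delay}, applied to the sequence $E[F_t]$ with $\xi_t=0$, now gives $E[F_t]\le C$.
\end{proof}
\end{appendices}

\end{document}
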